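\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\N}{\mathbf N}
\newcommand{\kk}{\mathbf k}
\newcommand{\T}{\mathcal T}
\newcommand{\vac}{|0\rangle}

\title[Characteristic classes on Hilbert schemes]{Characteristic classes of the Hilbert schemes of points on arbitrary surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express every multiplicative characteristic class of the tangent bundle of the Hilbert schemes of points on a smooth quasi-projective surface by a closed formula in the creation operators. Nieper-Wi\ss kirchen obtained such a formula for non-compact simply-connected surfaces. We remove both hypotheses.

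The universal coefficients with $r$ indices are given by finite sums over graphs and hypertrees on $r$ vertices. In a corollary we write out the first four new generating series.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a \emph{surface}, that is, a smooth connected quasi-projective complex variety of dimension two, with canonical class $K_X$ and Euler class $e_X$. Let $X^{[n]}$ be its Hilbert scheme of $n$ points. By \cite{grojnowski} and \cite{nakajima}, the space $\bigoplus_n H^*(X^{[n]},\Q)$ is freely generated from the vacuum $\vac$ by supercommuting creation operators $q_k(\alpha)$, where $k\ge1$ and $\alpha\in H^*(X,\Q)$. Their signs are such that $q_k(1)\vac$ is the class of the locus of subschemes supported at a single point.

For a tuple $\kk=(k_1,\dots,k_r)$ of positive integers, we put
\[
q_\kk(\alpha):=\sum q_{k_1}(\alpha_{(1)})\cdots q_{k_r}(\alpha_{(r)}),
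\]
where $\sum\alpha_{(1)}\otimes\dots\otimes\alpha_{(r)}$ is the push-forward of $\alpha$ along the diagonal $X\to X^r$. The letter $r$ always denotes the length of $\kk$, and $|\kk|:=k_1+\dots+k_r$.

Let $\phi$ be a multiplicative characteristic class with values in a commutative $\Q$-algebra $A$. Boissi\`ere and Nieper-Wi\ss kirchen (\cite{boissiere}, \cite{universal}) proved that there are unique $a_\kk,b_\kk,c_\kk,d_\kk\in A$, symmetric in the entries of $\kk$, such that
\begin{equation}\label{eq:universal}
\sum_{n\ge0}\phi(\T_{X^{[n]}})=\exp\left(\sum_{\kk}\frac1{r!}\,
q_\kk\bigl(a_\kk+b_\kk K_X+c_\kk e_X+d_\kk K_X^2\bigr)\right)\vac
\end{equation}
for every surface $X$. The sum is over all non-empty ordered tuples.

The problem of finding these coefficients in closed form is posed in \cite{nieper}. The $a_{(k)}$ were found in \cite{universal}. The main theorem of \cite{nieper} adds the $b_{(k)}$ and the $a_{(k,l)}$, and no others contribute if $X$ is non-compact and simply-connected. For the total Chern class, the coefficients with $\kk=(1,\dots,1)$ were computed in \cite{generating}. On a projective surface of general type, every term of \eqref{eq:universal} is needed. In this paper we determine all four families, for every $\kk$ and every $\phi$.

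Several related operators are known explicitly. Carlsson and Okounkov \cite{co} computed the operator defined by a Chern class of the Ext bundle, which restricts to the tangent bundle on the diagonal. The operators of multiplication by tautological Chern characters, including their terms in $K_X$, were recently determined by Li and Shi \cite{lishi}; see also Mozgovoy \cite{mozgovoy}. Integrals of Chern characters of the tangent bundle are studied in \cite{wangzhou}. To our knowledge, no closed formula for the coefficients in \eqref{eq:universal} has been derived from these results.

As in \cite{nieper}, we use localisation to obtain a sum over Jack polynomials, and we restrict these to finitely many variables. There, one or two variables suffice. To handle any number of variables we use Opdam's shift operators \cite{opdam}, followed by a cumulant expansion in which only trees survive when one torus weight tends to zero. This limit is familiar from the work of Nekrasov and Shatashvili \cite{ns}. Our sum over graphs is an analogue for hook lengths of the formulas in \cite{bdks} for Schur polynomials weighted by contents. The expansion in Lemma~\ref{lem:shift} is a trigonometric relative of the one studied by Br\'ezin and Hikami \cite{bh}.

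\section{The results}

Write $\phi$ as the product of the values of $f\in1+zA[[z]]$ at the Chern roots. We set
\[
G_t(z):=\frac z{f(z)f(t-z)}
\]
and let $g_t(x)$ be the compositional inverse of $G_t$ with respect to $z$. The odd series $G:=G_0$ and $g:=g_0$ are those of \cite{nieper}. We further set
\[
B:=G'/G,\qquad \beta:=B',\qquad F_2:=[z^2]f(z)f(-z),\qquad D:=x\frac d{dx},
\]
where $[z^m]$ extracts a coefficient. We abbreviate $x_{ij}:=x_i-x_j$, and likewise for other variables. By $\res$ we mean the coefficient of $(z_1\cdots z_r)^{-1}$ in $A((z_1))\cdots((z_r))$. Thus $1/z_{ij}$ is expanded in non-negative powers of $z_j$ for $i<j$.

One half of our theorem is a sum over hypertrees, whose ingredients we now define. All of them are taken modulo $t^3$.

\emph{Vertices.} For a power series $\eta(x)$ with $\eta(0)=0$ and $\eta'(0)-1$ nilpotent, put
\begin{equation}\label{eq:L}
L(\eta):=\frac t2\log\eta'+t^2\,\frac{1-\nu^2+3D\nu}{24\,D\eta},
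\qquad\text{where }\nu:=\frac{D^2\eta}{D\eta}.
\end{equation}
Let $y:=g_t+DL(g_t)$. For a polynomial $h\in A[u]$, put
\begin{equation}\label{eq:V1}
V(h):=h(y)+\frac t2h''(y)Dy+t^2\left(\frac16h'''(y)D^2y+\frac18h''''(y)(Dy)^2\right).
\end{equation}
For $d\ge2$ polynomials $h_1,\dots,h_d$, write $\hat h_j:=\bigl(h_j'-\frac t2h_j''+\frac{t^2}6h_j'''\bigr)(g_t)$. Take variables $s_j$ with $s_j^2=0$, and put
\begin{align}
\eta_s&:=g_t+\sum_{\emptyset\ne J\subseteq\{1,\dots,d\}}D^{|J|-1}\Bigl(Dg_t\cdot\prod_{j\in J}s_j\hat h_j\Bigr),\label{eq:eta}\\
V(h_1,\dots,h_d)&:=D^{d-2}\bigl(Dg_t\cdot\hat h_1\cdots\hat h_d\bigr)+[s_1\cdots s_d]L(\eta_s).\label{eq:Vd}
\end{align}
By the chain rule, these expressions are finite sums
\[
V(h_1,\dots,h_d)=\sum_{m_1,\dots,m_d\ge0}V_{(m_1,\dots,m_d)}(x)\prod_jh_j^{(m_j)}(g(x)),
\]
with coefficients in $A[[x]][t]/(t^3)$ that are symmetric in the $m_j$.

\emph{Edges.} To sets of two or three indices we attach the functions
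\begin{align*}
E_{\{i,j\}}&:=\log\frac{x_{ij}}{G(u_{ij})}
+\frac t2\left(\frac{f'(u_{ij})}{f(u_{ij})}+\frac{f'(u_{ji})}{f(u_{ji})}-\frac{x_i+x_j}{x_{ij}u_{ij}}\right)
-t^2\left(\frac{\beta(u_{ij})}{12}+\frac{x_ix_j}{x_{ij}^2u_{ij}^2}\right),\\
E_{\{i,j,k\}}&:=-t^2\,\frac{x_ix_jx_k}{x_{ij}x_{jk}x_{ki}\,u_{ij}u_{jk}u_{ki}}.
\end{align*}
The quotient $G(g(x_i)-g(x_j))/x_{ij}$ is a power series with constant term $1$. Hence these functions and their $u$-derivatives can be evaluated at $u_i=g(x_i)$ once the $x_{ij}$ are inverted.

\emph{Hypertrees.} A \emph{hypertree} on $\{1,\dots,r\}$ is a set $T$ of subsets of size at least two, called \emph{edges}, such that the bipartite incidence graph between $\{1,\dots,r\}$ and $T$ is a tree. Suppose that all edges have size two or three. The weight of $T$ is obtained by applying $V$, at each vertex, to the edges through that vertex:
\[
\wt(T):=\sum_{(m_{i,S})}\ \prod_{i=1}^rV_{(m_{i,S})_{S\ni i}}(x_i)
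\prod_{S\in T}\Bigl(\prod_{i\in S}\partial_{u_i}^{m_{i,S}}\Bigr)E_S\Big|_{u_i=g(x_i)}.
\]
Here there is one index $m_{i,S}\ge0$ for each incidence $i\in S\in T$. For $r\ge2$, let $\Phi_r$ be the sum of $\wt(T)$ over all such hypertrees. Let $\Phi_1$ be the series without constant term that satisfies $D\Phi_1=y$.

\begin{theorem}\label{thm:main}
Let $X$ be any surface and $\phi$ any multiplicative class. Then $\sum_n\phi(\T_{X^{[n]}})$ is given by \eqref{eq:universal} with the following coefficients.
\begin{enumerate}
\item[(i)] Modulo $\varepsilon^2$, we have
\begin{multline*}
a_\kk+\varepsilon c_\kk\equiv\res\Biggl[\prod_{i=1}^r
\frac{1+\varepsilon\bigl(\frac{k_i^3-k_i}{24}\beta(z_i)-k_i^2F_2\bigr)}{k_i^2\,G(z_i)^{k_i}}\\
\cdot\sum_\Gamma\varepsilon^{|\Gamma|-r+1}\prod_{\{i,j\}\in\Gamma}k_ik_j
\left(\beta+\varepsilon\frac{k_ik_j}2\beta^2-\varepsilon\frac{k_i^2+k_j^2}{24}\beta''\right)(z_{ij})\Biggr],
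\end{multline*}
where $\Gamma$ runs over the edge sets of the connected simple graphs on $\{1,\dots,r\}$.
\item[(ii)] For each $r\ge1$ we have, modulo $t^3$,
\[
\sum_{k_1,\dots,k_r\ge1}(a_\kk-tb_\kk+t^2d_\kk)\,x_1^{k_1}\cdots x_r^{k_r}\equiv\Phi_r.
\]
\end{enumerate}
\end{theorem}

Only graphs with at most one cycle contribute to (i), and only hypertrees with at most one edge of size three contribute to (ii). It is part of the assertion that the poles of the weights cancel in $\Phi_r$. If $K_X=0$, for instance on a K3 or abelian surface, part (i) is the whole answer.

Write $\mathsf a_r:=\sum a_\kk x_1^{k_1}\cdots x_r^{k_r}$, and define $\mathsf b_r$, $\mathsf c_r$, $\mathsf d_r$ in the same way. The main theorem of \cite{nieper} consists of the three cases
\[
D\mathsf a_1=g,\qquad
\mathsf b_1=\frac12\log\frac{f(-g)^2}{g'},\qquad
\mathsf a_2=\log\frac{x_1-x_2}{G(g(x_1)-g(x_2))}.
\]
(The coefficient $a_{k,l}$ there is our $a_{(k,l)}/2$.) The next four are as follows.

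\begin{corollary}\label{cor:low}
With $z_i:=g(x_i)$ and $\nu:=D^2g/Dg$, we have
\begin{align*}
\mathsf c_1&=\frac1{24}(D^2-1)\frac1{Dg}-F_2\,Dg,\\
\mathsf d_1&=\frac{1-\nu^2+3D\nu}{24\,Dg}+\frac{xf(-g)}{2g'}\,\frac{d^2}{dx^2}\frac1{f(-g)},\\
\mathsf b_2&=\frac{x_1+x_2}{2x_{12}z_{12}}-\frac{f'(z_{12})}{2f(z_{12})}-\frac{f'(z_{21})}{2f(z_{21})}
+\frac{Dg(x_1)+Dg(x_2)}2\,\beta(z_{12})\\
&\qquad-\bigl(D\mathsf b_1(x_1)-D\mathsf b_1(x_2)\bigr)B(z_{12}),\\
\mathsf a_3&=\sum_{i=1}^3Dg(x_i)\prod_{j\ne i}B(z_{ij}).
\end{align*}
\end{corollary}

\begin{proof}
We have $\res h(z)G(z)^{-k}=[x^k]h(g)Dg$ for any Laurent series $h$, and $\beta(g)Dg=D(1/Dg)$. So (i) gives $\mathsf c_1$; note that $1/Dg$ is odd and that $D^2-1$ annihilates $1/x$.

To expand $\Phi_1$ we use Lemma~\ref{lem:one} below and its notation. We have $\Phi_1\equiv t\log Z_{G_t}$, and $Z_{G_t}=h(tD)Z_G$ for $h(u)=1/f(-u)$. The lemma, applied to $G$, gives $t\log Z_G\equiv\mathsf a_1+L(g)$ modulo $t^3$ and
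\[
\frac{h(tD)Z_G}{Z_G}\equiv h\circ g+\frac{tx}{2g'}(h\circ g)''\pmod{t^2}.
\]
This yields $\mathsf b_1$ and $\mathsf d_1$.

For $\mathsf b_2$, apply $V(h)\equiv h(g)+t\bigl(\frac12h''(g)Dg-h'(g)D\mathsf b_1\bigr)$, which holds modulo $t^2$, to both variables of $E_{\{1,2\}}$. For $\mathsf a_3$, sum over the three trees, using $V(h_1,h_2)\equiv h_1'(g)h_2'(g)Dg$ modulo $t$.
\end{proof}

\begin{remark}
Taking the coefficients of $f$ to be indeterminates, one obtains every polynomial in the Chern classes of $X^{[n]}$. As in \cite{nieper}, the Chern character comes from $f=1+\mu(\exp z-1)$ with $\mu^2=0$. In this case the corollary gives
\[
\mathsf c_1=\mu\bigl(-x-\tfrac5{36}x^3+\cdots\bigr),\qquad
\mathsf d_1=\mu\bigl(\tfrac12x+\tfrac12x^2+\tfrac49x^3+\cdots\bigr),
\]
in agreement with the machine computation in \cite{generating}. We do not reproduce all entries of the table in the arXiv version of that paper: for the coefficient of $q_{(1,1)}(K_X)$ we find $3/4$ instead of $-5/12$. Restriction to the two torus fixed points of $(\C^2)^{[2]}$ confirms the value $3/4$.
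\end{remark}

\section{The proof}

We reduce the theorem to two statements about a sum over partitions, which are proven in the next section.

Let $(\C^\times)^2$ act on $\C^2$ with tangent weights $t_1,t_2$, and put $\theta:=-t_2/t_1$. Let $p_k$ be the power sums and $p_\kk:=p_{k_1}\cdots p_{k_r}$. Let $P_\lambda=P_\lambda^{[\theta]}$ be the monic Jack symmetric function with parameter $1/\theta$ in the sense of \cite{macdonald}. We use the following standard facts (\cite{lqw}, \cite{more}).

The classes $q_{k_1}(1)\cdots q_{k_r}(1)\vac$ with $k_1\ge\dots\ge k_r$ form a $\Q[t_1,t_2]$-basis of the equivariant cohomology of the Hilbert schemes of $\C^2$. The fixed points $\xi_\lambda$ are indexed by partitions. The tangent weights at $\xi_\lambda$ are
\[
w_\square:=(\arm(\square)+1)t_1-\leg(\square)t_2\qquad\text{and}\qquad t_1+t_2-w_\square,
\]
where $\square$ runs over the cells of $\lambda$. The linear map $q_{k_1}(1)\cdots q_{k_r}(1)\vac\mapsto t_1^{-r}p_\kk$ sends the class of $\xi_\lambda$ to $P_\lambda\prod_\square(t_1+t_2-w_\square)$.

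By the first fact, the equivariant class $\sum_n\phi(\T_{(\C^2)^{[n]}})$ can be written uniquely as
\[
\exp\left(\sum_\kk\frac1{r!}\,\tilde C_\kk\,q_{k_1}(1)\cdots q_{k_r}(1)\right)\vac,
\qquad\tilde C_\kk\in A[[t_1,t_2]],
\]
with $\tilde C_\kk$ symmetric in $\kk$. Exchanging the two axes shows that $\tilde C_\kk$ is also symmetric in $t_1,t_2$. By the other facts and the localisation formula,
\begin{equation}\label{eq:Z}
Z:=\sum_\lambda\frac{P_\lambda}{\prod_{\square\in\lambda}G_{t_1+t_2}(w_\square)}
=\exp\left(\sum_\kk\frac{\tilde C_\kk\,p_\kk}{r!\,t_1^r}\right).
\end{equation}
We write $t_1=t$ and $t_2=-\theta t$. The right hand side has coefficients in $A[\theta]((t))$, and each term of the sum over $\lambda$ is regular when $\theta$ is a positive integer.

Let $W_r$ be the part of $\log Z(x_1,\dots,x_r)$ that consists of the monomials divisible by $x_1\cdots x_r$. Then
\[
[x_1^{k_1}\cdots x_r^{k_r}]W_r-t^{-r}\tilde C_\kk
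\]
is a $\Q$-linear combination of the $t^{-r'}\tilde C_{\kk'}$ with $|\kk'|=|\kk|$ and length $r'>r$. By Lemma~\ref{lem:jack}, $W_r$ is divisible by $\theta^{r-1}$. Descending induction on $r$, with $|\kk|$ fixed, shows that $\tilde C_\kk$ is divisible by $t_2^{r-1}$. By symmetry,
\[
\tilde C_\kk=(t_1t_2)^{r-1}C_\kk
\]
for a symmetric power series $C_\kk\in A[[t_1,t_2]]$. The longer tuples $\kk'$ contribute only multiples of $\theta^r$, so
\begin{equation}\label{eq:limit}
\sum_{k_1,\dots,k_r\ge1}C_\kk(t,0)\,x_1^{k_1}\cdots x_r^{k_r}=(-1)^{r-1}t^{2-r}[\theta^{r-1}]W_r.
\end{equation}

We claim that, up to terms of degree at least three,
\begin{equation}\label{eq:C}
C_\kk=a_\kk-b_\kk(t_1+t_2)+c_\kk t_1t_2+d_\kk(t_1+t_2)^2+\cdots.
\end{equation}
Let $X$ be a projective toric surface. For a fixed point $p$ with tangent weights $t_1^p,t_2^p$, put $1_p:=[p]/(t_1^pt_2^p)$. Then
\[
q_\kk(1_p)=(t_1^pt_2^p)^{r-1}q_{k_1}(1_p)\cdots q_{k_r}(1_p).
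\]
The localised equivariant cohomology of the Hilbert schemes of $X$ is the tensor product of those of the toric charts, and $q_k(1_p)$ acts as $q_k(1)$ on the factor belonging to $p$. The tangent space at a fixed subscheme is the direct sum of the contributions of the charts. Therefore
\[
\sum_n\phi(\T_{X^{[n]}})=\exp\left(\sum_\kk\frac1{r!}\,q_\kk\bigl(C_\kk(\T_X)\bigr)\right)\vac,
\]
where $C_\kk$ is evaluated at the equivariant Chern roots of $\T_X$. The equivariant cohomology is free over $\Q[t_1,t_2]$. So this identity holds before localisation, and hence in ordinary cohomology.

We compare it with \eqref{eq:universal} for $\mathbf P^2$ and $\mathbf P^1\times\mathbf P^1$. On both surfaces $\alpha\mapsto q_\kk(\alpha)\vac$ is injective and $K_X\ne0$. Their Chern numbers $(e_X,K_X^2)=(3,9)$ and $(4,8)$ are linearly independent. This proves \eqref{eq:C}.

Part (ii) of the theorem now follows from \eqref{eq:limit}, \eqref{eq:C} and Lemma~\ref{lem:jack}.

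For part (i), set $\theta=1$ and $\varepsilon:=-t^2$. By \eqref{eq:C}, $C_\kk(t,-t)\equiv a_\kk+\varepsilon c_\kk$ modulo $\varepsilon^2$. By \eqref{eq:Z}, the left hand side in Lemma~\ref{lem:schur} equals $k_1\cdots k_r\,t^{-r}\varepsilon^{r-1}C_\kk(t,-t)$. Taylor expansion of $\log G$ shows that the factors on its right hand side are
\begin{align*}
\frac1{G(kt)}&=\frac{1-\varepsilon k^2F_2+O(\varepsilon^2)}{kt},\\
\prod_{m=1}^k\frac1{G\bigl(z+(m-\frac{k+1}2)t\bigr)}&=\frac{1+\varepsilon\frac{k^3-k}{24}\beta(z)+O(\varepsilon^2)}{G(z)^k},\\
Q_{k,l}-1&=\varepsilon kl\left(\beta+\varepsilon\frac{kl}2\beta^2-\varepsilon\frac{k^2+l^2}{24}\beta''+O(\varepsilon^2)\right).
\end{align*}
Substituting these gives (i). \qed

\section{Two combinatorial identities}

We evaluate the series $Z$ of \eqref{eq:Z} first at $\theta=1$ and then to lowest order at $\theta=0$. Both computations start from a product formula for positive integers $\theta$. Put
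\[
H:=G_{(1-\theta)t},\qquad [m]!:=H(t)H(2t)\cdots H(mt),\qquad\delta:=(N-1,\dots,1,0).
\]
For a partition $\lambda$ of length at most $N$ and $n:=\lambda+\theta\delta$, we have
\begin{equation}\label{eq:hook}
\prod_{\square\in\lambda}\frac1{H(w_\square)}
=\frac{\prod_{i<j}\prod_{m=0}^{\theta-1}H\bigl((n_{ij}-m)t\bigr)}{\prod_i[n_i]!}.
\end{equation}
Indeed, put $n_{N+1}:=-\theta$. On the cells of row $i$ with leg length $j-i$, the number $w_\square/t$ runs from $n_i-n_j+1$ to $n_i-n_{j+1}-\theta$. These intervals, for $i\le j\le N$, together with the numbers $n_{ij}-m$, for $i<j\le N$ and $0\le m<\theta$, cover $1,\dots,n_i$ exactly once.

\begin{lemma}\label{lem:schur}
Let $\theta=1$ and
\[
Q_{k,l}(z):=\frac{G(z+\frac{k-l}2t)\,G(z-\frac{k-l}2t)}{G(z+\frac{k+l}2t)\,G(z-\frac{k+l}2t)}.
\]
Then
\[
\Bigl(\prod_{i=1}^rk_i\frac\partial{\partial p_{k_i}}\Bigr)\log Z\Big|_{p=0}
=\res\frac{\sum_\Gamma\prod_{\{i,j\}\in\Gamma}\bigl(Q_{k_i,k_j}(z_{ij})-1\bigr)}
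{\prod_{i=1}^r\Bigl(G(k_it)\prod_{m=1}^{k_i}G\bigl(z_i+(m-\frac{k_i+1}2)t\bigr)\Bigr)}.
\]
Here $\Gamma$ runs over the connected simple graphs on $\{1,\dots,r\}$, and we expand in $t$ before taking the residue.
\end{lemma}

\begin{proof}
Take $N\ge|\kk|$. For $n\in\N^N$, put $\varpi(n):=\prod_{i<j}G(n_{ij}t)/\prod_i[n_i]!$. This function is alternating because $G$ is odd. By \eqref{eq:hook}, the Schur function $P_\lambda$ has coefficient $\varpi(\lambda+\delta)$ in $Z$. The Frobenius character formula therefore gives
\[
\Bigl(\prod_ik_i\frac\partial{\partial p_{k_i}}\Bigr)Z\Big|_{p=0}=\Sigma_\kk(\delta),
\qquad
\Sigma_\kk(n):=\sum_{j_1,\dots,j_r=1}^N\varpi(n+k_1\mathbf e_{j_1}+\dots+k_r\mathbf e_{j_r}),
\]
where the $\mathbf e_j$ are the unit vectors. Define
\[
M_k(z;n):=\prod_{j=1}^N\frac{G(z+(k-n_j)t)}{G(z-n_jt)}\prod_{m=1}^k\frac1{G(z+mt)}.
\]
Suppose that the entries of $n$ are distinct and include $0,\dots,|\kk|-1$. We claim that
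\begin{equation}\label{eq:Sigma}
\Sigma_\kk(n)=\varpi(n)\res\prod_i\frac{M_{k_i}(z_i;n)}{G(k_it)}
\prod_{i<j}Q_{k_i,k_j}\Bigl(z_{ij}+\frac{k_i-k_j}2t\Bigr).
\end{equation}

We use induction on $r$, the case $r=0$ being trivial. Put $k:=k_r$. In $M_k(z;n)$, the denominators $G(z+mt)$ cancel against numerators, so $M_k(z;n)\prod_j(z-n_jt)$ is a power series in $z$ and $t$. For any power series $h$ in $z$ and $t$, partial fractions then give
\begin{equation}\label{eq:step}
\varpi(n)\res_z\frac{M_k(z;n)}{G(kt)}h(z)=\sum_j\varpi(n+k\mathbf e_j)\,h(n_jt).
\end{equation}
Now $\Sigma_\kk(n)=\sum_j\Sigma_{(k_1,\dots,k_{r-1})}(n+k\mathbf e_j)$. If $n+k\mathbf e_j$ has a repeated entry, then both the $j$-th summand and $\varpi(n+k\mathbf e_j)$ vanish. Otherwise $n_j+k\ge|\kk|$, so $n+k\mathbf e_j$ contains $0,\dots,|\kk|-k-1$ and the induction hypothesis applies. Moreover,
\[
M_l(z;n+k\mathbf e_j)=M_l(z;n)\,Q_{l,k}\Bigl(z-n_jt+\frac{l-k}2t\Bigr).
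\]
Thus \eqref{eq:Sigma} follows from \eqref{eq:step}, applied to $h(z)=\prod_{i<r}Q_{k_i,k}(z_i-z+\frac{k_i-k}2t)$, whose coefficients lie in $A((z_1))\cdots((z_{r-1}))$.

For $n=\delta$ the product telescopes to $M_k(z;\delta)=\prod_{m=1}^kG(z+(m-N)t)^{-1}$. The substitution $z_i\mapsto z_i+(N-\frac{k_i+1}2)t$ does not change the residue. It gives the formula of the lemma with $Z$ in place of $\log Z$ and with numerator $\prod_{i<j}Q_{k_i,k_j}(z_{ij})$, that is, with a sum over all simple graphs. The residue belonging to a graph is the product of those of its components. Passing to the logarithm therefore selects the connected graphs.
\end{proof}

\begin{lemma}\label{lem:jack}
The series $W_r$ is divisible by $\theta^{r-1}$, and
\[
(-1)^{r-1}t^{2-r}[\theta^{r-1}]W_r\equiv\Phi_r\pmod{t^3}.
\]
\end{lemma}

\begin{proof}
We use Lemmas~\ref{lem:shift} and \ref{lem:one}, stated below, and their notation.

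\emph{Step 1: one variable.} We have $Z(x_1)=Z_H(x_1)$. Apply Lemma~\ref{lem:one}(a) to $G_{t'}$ over $A[[t']]$, and then put $t'=(1-\theta)t$. This shows that $Y=tD\log Z_H$ lies in $A[[x]][\theta][[t]]$, that $Y\equiv g$ modulo $t$, and that $Y|_{\theta=0}\equiv y$ modulo $t^3$. The case $r=1$ follows.

\emph{Step 2: $Z$ as an average.} Let $\Delta:=\prod_{i<j}x_{ij}$ and $\mathcal O:=A[[x_1,\dots,x_N]][\Delta^{-1}]$. We substitute $u_i=g(x_i)+\zeta_i$ and work in $\mathcal O[\theta][[\zeta_1,\dots,\zeta_N,t]]$, where the $u_{ij}$ are invertible. On this ring we define the $\mathcal O[\theta][[t]]$-linear functional
\[
\langle h\rangle:=\prod_{i=1}^N\exp\Bigl((Y-g)(x_i)\,\partial_{\zeta_i}
+\sum_{m\ge2}\frac{t^{m-1}}{m!}(D^{m-1}Y)(x_i)\,\partial_{\zeta_i}^m\Bigr)h\,\Big|_{\zeta=0}.
\]
It maps $(\zeta,t)^{2m}$ into $(t^m)$, and it is multiplicative on functions of disjoint sets of the $\zeta_i$. Write $D_i:=x_i\partial/\partial x_i$. By \eqref{eq:mean}, for $h\in A[[u_1,\dots,u_N,t]]$ we have
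\[
h(tD_1,\dots,tD_N)\prod_iZ_H(x_i)=\langle h\rangle\prod_iZ_H(x_i).
\]

Let $\theta$ be a positive integer and $M:=\theta\binom N2$. The numerator in \eqref{eq:hook} equals $t^M\pi(n)U(tn)$, where
\[
U(u):=\prod_{i<j}\prod_{m=0}^{\theta-1}\frac1{f(u_{ij}-mt)f(u_{ji}-mt)}
\]
is symmetric in the $u_i$. So Lemma~\ref{lem:shift}(a) gives
\[
\Delta^\theta Z(x_1,\dots,x_N)=\sum_{n\in\N^N}t^MR(n,x)\,U(tn)\prod_i\frac{x_i^{n_i}}{[n_i]!}
=\bigl\langle t^MR(u/t,x)\,U(u)\bigr\rangle\prod_iZ_H(x_i).
\]
This is to be read after clearing the denominators of $R$. Note that $t^MR(u/t,x)$ is a polynomial in $u$ and $t$. As $\Delta$ is not a zero divisor, it follows that $Z/\prod_iZ_H(x_i)$ contains no negative powers of $t$. By Lemma~\ref{lem:shift}(b),
\begin{equation}\label{eq:average}
\frac{Z(x_1,\dots,x_N)}{\prod_iZ_H(x_i)}=\Bigl\langle\exp\sum_{|S|\ge2}\Omega_S\Bigr\rangle,
\end{equation}
where $\Omega_S:=\sigma_S$ for $|S|\ge3$ and, for $i<j$,
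\[
\Omega_{\{i,j\}}:=\sigma_{\{i,j\}}+\sum_{m=0}^{\theta-1}\log\frac{u_{ij}-mt}{x_{ij}\,f(u_{ij}-mt)f(u_{ji}-mt)}.
\]

We expand the last sum in $t$. Each $\sum_{m=0}^{\theta-1}m^k$ is a polynomial in $\theta$ without constant term, whose linear coefficient is $1,-\frac12,\frac16$ for $k=0,1,2$. Thus every $\Omega_S$ makes sense for indeterminate $\theta$ and is divisible by $\theta^{|S|-1}$. Put $\omega_S:=[\theta^{|S|-1}]\Omega_S$. With the values of $\sigma_S$ in Lemma~\ref{lem:shift}(b), we obtain, modulo $t^3$,
\begin{equation}\label{eq:edges}
(-1)^{|S|-1}t^{2-|S|}\omega_S\equiv
\begin{cases}E_S&\text{for }|S|=2,3,\\0&\text{for }|S|\ge4.\end{cases}
\end{equation}

\emph{Step 3: the logarithm.} Let $\kappa(h_1,\dots,h_m):=[s_1\cdots s_m]\log\langle\exp\sum_js_jh_j\rangle$ be the joint cumulant. With $\Omega:=\sum_S\Omega_S$, the logarithm of \eqref{eq:average} is $\sum_{m\ge1}\kappa(\Omega,\dots,\Omega)/m!$. This converges $t$-adically, because cumulants of order at least two do not change when the scalar $\Omega|_{\zeta=t=0}$ is subtracted from $\Omega$.

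We have $W_r=\sum_{J\subseteq\{1,\dots,r\}}(-1)^{r-|J|}\log Z((x_j)_{j\in J})$, and $\Omega_S$ is the same for every set of variables containing those indexed by $S$. Hence, for $r\ge2$,
\begin{equation}\label{eq:cumulants}
W_r=\sum_{m\ge1}\frac1{m!}\sum_{S_1\cup\dots\cup S_m=\{1,\dots,r\}}\kappa(\Omega_{S_1},\dots,\Omega_{S_m}).
\end{equation}
So far $\theta$ is a positive integer. Each $t$-coefficient on the right is a polynomial in $\theta$ over $\mathcal O$, and by interpolation its coefficients are power series in the $x_i$. Comparing these monomial by monomial shows that \eqref{eq:cumulants} holds for indeterminate $\theta$.

A cumulant vanishes if its arguments split into two groups that involve disjoint sets of the $\zeta_i$. So only families $(S_j)$ with connected incidence graph contribute. For these, $\sum_j(|S_j|-1)\ge r-1$, with equality exactly when the $S_j$ are distinct and form a hypertree. Therefore $\theta^{r-1}$ divides $W_r$, and
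\begin{equation}\label{eq:trees}
[\theta^{r-1}]W_r=\sum_T\kappa(\omega_S:S\in T).
\end{equation}
The sum is over all hypertrees, and the cumulants are now taken at $\theta=0$, where $H=G_t$.

\emph{Step 4: the cumulant of a hypertree.} For functions $h_{i,S}$ of $\zeta_i$ alone, we claim that
\begin{equation}\label{eq:factor}
\kappa\Bigl(\prod_{i\in S}h_{i,S}:S\in T\Bigr)=\prod_{i=1}^r\kappa(h_{i,S}:S\ni i).
\end{equation}
This is a case of the formula of Leonov and Shiryaev for cumulants of products. Indeed, the joint moment of the arguments on the left is
\[
\sum_{(\mathcal B_i)}\prod_i\prod_{I\in\mathcal B_i}\kappa(h_{i,S}:S\in I),
\]
where $\mathcal B_i$ runs over the set partitions of $\{S\in T:i\in S\}$. The same holds for every subset of $T$. Grouping the terms by the equivalence relation that the $\mathcal B_i$ generate, we see that the cumulant is the part of the sum in which this relation has a single class. In a hypertree, two edges through $i$ are linked only through $i$. So each $\mathcal B_i$ must have a single block, which proves \eqref{eq:factor}.

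Let $d_i$ be the number of edges through $i$. Lemma~\ref{lem:one}(b) extends by $A[[x]]$-multilinearity from $A[u]$ to the powers of $\zeta=u-g(x)$. It gives
\[
t^{1-d_i}\kappa\bigl(\zeta_i^{m_{i,S}}/m_{i,S}!:S\ni i\bigr)\equiv V_{(m_{i,S})_{S\ni i}}(x_i)\pmod{t^3}.
\]
Since $\sum_id_i=\sum_{S\in T}|S|=|T|+r-1$, we also have
\[
(-1)^{r-1}t^{2-r}=\prod_it^{1-d_i}\prod_{S\in T}(-1)^{|S|-1}t^{2-|S|}.
\]
Multiply \eqref{eq:trees} by this factor and expand each $\omega_S$ in its Taylor series in the $\zeta_i$. By \eqref{eq:factor} and \eqref{eq:edges}, a hypertree contributes $\wt(T)$ modulo $t^3$ if all its edges have size two or three, and zero otherwise.
\end{proof}

\section{Two auxiliary lemmas}

The first lemma does not involve $f$. Let $\mathcal R$ be the $\Q$-algebra generated by the $x_i/x_{ij}$ with $1\le i\ne j\le N$. For a positive integer $\theta$, put
\[
\pi(n):=\prod_{i<j}\prod_{m=0}^{\theta-1}(n_{ij}-m).
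\]
We also write $v_{ij}:=x_ix_j/x_{ij}^2$.

\begin{lemma}\label{lem:shift}
\begin{enumerate}
\item[(a)] For each positive integer $\theta$ there is a polynomial $R(n,x)\in\mathcal R[n_1,\dots,n_N]$ of degree at most $\theta\binom N2$ with the following property. For every partition $n$ of length at most $N$,
\[
\sum_{n'}R(n',x)\,x^{n'}=\pi(n)\,\Delta^\theta P^{[\theta]}_{n-\theta\delta}(x_1,\dots,x_N),
\]
where $n'$ runs over the distinct permutations of $n$. The right hand side is zero if $n-\theta\delta$ is not a partition.
\item[(b)] There are series $\sigma_S\in\mathcal R[u_i,u_{ij}^{-1},\theta][[t]]$, for $S\subseteq\{1,\dots,N\}$ with $|S|\ge2$, such that
\[
R(u/t,x)=\pi(u/t)\exp\sum_S\sigma_S
\]
for all positive integers $\theta$. The series $\sigma_S$ involves only the variables indexed by $S$, does not depend on which others are present, and is divisible by $\theta^{|S|-1}t^{2|S|-3}$. For $i<j<k$,
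\begin{align*}
[\theta]\sigma_{\{i,j\}}&=t\frac{x_j}{x_{ij}u_{ij}}+t^2\frac{v_{ij}}{u_{ij}^2}+O(t^3),\\
[\theta^2]\sigma_{\{i,j,k\}}&=-t^3\frac{x_ix_jx_k}{x_{ij}x_{jk}x_{ki}\,u_{ij}u_{jk}u_{ki}}+O(t^4).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use Opdam's shift operators for the root system $A_{N-1}$ (\cite[Section~5, Theorem~5.10]{opdam}). For each integer $m\ge0$ there is a differential operator $\mathcal G_m$ such that $\Delta\mathcal G_m$ lies in $\mathcal R[D_1,\dots,D_N]$, has order $\binom N2$, and
\[
\mathcal G_mP_\lambda^{[m]}=\prod_{i<j}\bigl(\lambda_i-\lambda_j+m(j-i-1)\bigr)\,P_{\lambda-\delta}^{[m+1]}.
\]
Here $P_\lambda^{[0]}$ is the monomial symmetric polynomial, and the right hand side is zero unless $\lambda$ is strictly decreasing. Conjugation by $\Delta$ preserves $\mathcal R[D_1,\dots,D_N]$, so $\hat R:=\Delta^\theta\mathcal G_{\theta-1}\cdots\mathcal G_0$ lies in this algebra. Define $R$ by $\hat Rx^n=R(n,x)x^n$.

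(b) Recall that $\Delta^\theta P^{[\theta]}_{n-\theta\delta}$ is an eigenfunction of the Sutherland operator
\[
\mathcal H:=\sum_iD_i^2-2\theta(\theta-1)\sum_{i<j}v_{ij}
\]
with eigenvalue $\sum_in_i^2$. By (a), the differential operator $\mathcal H\hat R-\hat R\sum_iD_i^2$ annihilates all symmetric polynomials. These provide local coordinates where $\Delta\ne0$, so the operator is zero. This means that
\begin{equation}\label{eq:eigen}
\sum_i(2n_iD_i+D_i^2)R=2\theta(\theta-1)\sum_{i<j}v_{ij}\,R.
\end{equation}

We expand the elements of $\mathcal R$ as power series in the ratios $x_{i+1}/x_i$. For the rest of this proof, \emph{constant term} and \emph{degree} refer to these ratios. Comparing the coefficients of $x^n$ in (a), for $n$ with large gaps, shows that $R(n,x)$ has constant term $\pi(n)$. So
\[
\chi:=R(u/t,x)/\pi(u/t)\in\mathcal R[u_i,u_{ij}^{-1}][[t]]
\]
has constant term $1$. Put $\tau:=t\log\chi$, $\gamma:=\theta(\theta-1)t^2$ and $\mathcal L:=\sum_i(2u_iD_i+tD_i^2)$. Then \eqref{eq:eigen} becomes
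\begin{equation}\label{eq:riccati}
\mathcal L\tau=2\gamma\sum_{i<j}v_{ij}-\sum_i(D_i\tau)^2.
\end{equation}
The operator $\mathcal L$ multiplies each non-constant monomial by a unit of $\Q(u)[[t]]$. By induction on the degree, \eqref{eq:riccati} has exactly one solution without constant term.

For the same reason, with $\gamma$ an indeterminate, the system
\[
\mathcal L\tau_S=2\gamma v_S-\sum_{S'\cup S''=S}\ \sum_{i\in S'\cap S''}D_i\tau_{S'}\,D_i\tau_{S''}\qquad(|S|\ge2)
\]
has exactly one solution without constant terms. Here $v_{\{i,j\}}:=v_{ij}$, and $v_S:=0$ for $|S|\ge3$. The same induction shows that $\tau_S$ involves only the variables indexed by $S$ and does not depend on which others are present. It also shows that $\gamma^{|S|-1}$ divides $\tau_S$, because $(|S'|-1)+(|S''|-1)\ge|S|-1$ in every term.

Substitute $\gamma=\theta(\theta-1)t^2$ and put $\sigma_S:=\tau_S/t$. This has the asserted divisibility. Since $\sum_S\tau_S$ solves \eqref{eq:riccati}, we have $\log\chi=\sum_S\sigma_S$. In particular $\chi\equiv1$ modulo $t$, so $\log\chi$ lies in $\mathcal R[u_i,u_{ij}^{-1}][[t]]$. Applying this to the variables indexed by $S$ and using induction on $|S|$, we see that $\sigma_S$ lies in the same ring for each positive integer $\theta$. Every $t$-coefficient of $\sigma_S$ is a polynomial in $\theta$, so by interpolation it lies in $\mathcal R[u_i,u_{ij}^{-1},\theta]$.

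It remains to compute the two leading terms. From $v_{12}=\sum_{m\ge1}m(x_2/x_1)^m$ we get
\[
[\gamma]\tau_{\{1,2\}}=-\sum_{m\ge1}\frac{(x_2/x_1)^m}{u_{12}-mt}
=-\frac{x_2}{x_{12}u_{12}}-t\frac{v_{12}}{u_{12}^2}+O(t^2),
\]
which gives the first formula. The value $\tau_0$ of $[\gamma^2]\tau_{\{1,2,3\}}$ at $t=0$ is determined by
\[
\sum_iu_iD_i\tau_0=\frac{u_{23}v_{12}v_{13}+u_{31}v_{12}v_{23}+u_{12}v_{13}v_{23}}{u_{12}u_{23}u_{31}}.
\]
The function $\Pi:=x_1x_2x_3/(x_{12}x_{23}x_{31})$ has no constant term. It satisfies
\[
D_1\Pi=\frac{x_1x_2x_3(x_1^2-x_2x_3)}{x_{12}^2x_{13}^2x_{23}}=v_{23}(v_{12}-v_{13})
\]
and the cyclic permutations of this identity. Hence $\tau_0=-\Pi/(u_{12}u_{23}u_{31})$, which gives the second formula.
\end{proof}

The second lemma concerns a single variable. Let $A'$ be a $\Q$-algebra, and let $H\in zA'[[z,t]]$ be such that $H/z$ is a unit. For $h\in A'[[u,t]]$, put
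\[
Z_H:=\sum_{n\ge0}\frac{x^n}{H(t)H(2t)\cdots H(nt)},\qquad
Y:=tD\log Z_H,\qquad
\langle h\rangle:=\frac{h(tD)Z_H}{Z_H}.
\]
Let $\kappa$ denote the joint cumulants of this functional.

\begin{lemma}\label{lem:one}
\begin{enumerate}
\item[(a)] We have $Y\in xA'[[x,t]]$ and
\begin{equation}\label{eq:mean}
\langle h\rangle=\exp\Bigl(\sum_{m\ge2}\frac{t^{m-1}}{m!}(D^{m-1}Y)\,\partial_u^m\Bigr)h\,\Big|_{u=Y}.
\end{equation}
If $\eta$ is the compositional inverse of $H$, then $Y\equiv\eta+DL(\eta)$ modulo $t^3$, where $D\log\eta'$ stands for $D\eta'/\eta'$.
\item[(b)] Let $H=G_t$ and $h_1,\dots,h_d\in A[u]$. Then $t^{1-d}\kappa(h_1,\dots,h_d)$ lies in $A[[x,t]]$ and is congruent to $V(h_1,\dots,h_d)$ modulo $t^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The identity $H(tD)Z_H=xZ_H$ says that $H(tD+Y)\cdot1=x$. The coefficient of $x^n$ on the left is $\frac{H(nt)}{nt}[x^n]Y$ plus a polynomial over $A'[[t]]$ in the lower coefficients of $Y$. As $H(nt)/(nt)$ is a unit, induction gives $Y\in xA'[[x,t]]$. Taylor's formula gives
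\[
\langle\exp(su)\rangle=\frac{Z_H(x\exp(st))}{Z_H(x)}=\exp\sum_{m\ge1}\frac{t^{m-1}s^m}{m!}D^{m-1}Y.
\]
This proves \eqref{eq:mean} for all powers of $u$, and by continuity for all $h$.

Modulo $t^3$, the equation $\langle H\rangle=x$ now reads
\[
H(Y)+\frac t2H''(Y)DY+t^2\Bigl(\frac16H'''(Y)D^2Y+\frac18H''''(Y)(DY)^2\Bigr)\equiv x.
\]
It determines $Y$ modulo $t^3$, because $H'(\eta)$ is a unit. With $\nu$ as in \eqref{eq:L}, repeated differentiation of $H(\eta)=x$ gives
\[
H^{(m)}(\eta)=\frac{xJ_m}{(D\eta)^m},\qquad J_1=1,\quad J_{m+1}=(1-m\nu)J_m+DJ_m.
\]
Hence $\eta+tY_1+t^2Y_2$ is a solution if $Y_1=-\frac12J_2=\frac12D\log\eta'$ and
\begin{align*}
-D\eta\cdot Y_2&=\tfrac12(Y_1^2+DY_1)J_2+\bigl(\tfrac12Y_1+\tfrac16\nu\bigr)J_3+\tfrac18J_4\\
&=\tfrac1{24}\bigl(\nu-\nu^3+5\nu D\nu-3D^2\nu\bigr).
\end{align*}
The last equation says that $Y_2=D\bigl((1-\nu^2+3D\nu)/(24D\eta)\bigr)$, as required.

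(b) For $d=1$, compare \eqref{eq:mean} with \eqref{eq:V1}. Let $d\ge2$ and $h:=\sum_js_jh_j$ with $s_j^2=0$. Put
\[
\nabla h(z):=\frac{h(z)-h(z-t)}t,\qquad H_s:=G_t\exp(-\nabla h).
\]
By telescoping, $\exp(h(tD)/t)Z_{G_t}=\exp(h(0)/t)Z_{H_s}$. Therefore
\[
t^{1-d}\kappa(h_1,\dots,h_d)=[s_1\cdots s_d]\,t\log Z_{H_s},
\]
and this lies in $xA[[x,t]]$ by (a).

The inverse $\eta$ of $H_s$ satisfies $\eta=g_t\bigl(x\exp\nabla h(\eta)\bigr)$. Lagrange's reversion formula, in the variable $\log x$, gives
\[
\eta=g_t+\sum_{m\ge1}\frac1{m!}D^{m-1}\bigl(Dg_t\cdot\nabla h(g_t)^m\bigr).
\]
Modulo $t^3$, this is the series $\eta_s$ of \eqref{eq:eta}. By (a) and \eqref{eq:Vd}, the two sides of the asserted congruence thus agree after applying $D$.

It remains to check that \eqref{eq:Vd} vanishes at $x=0$. Its first term does, because $Dg_t$ does. Write $\log(H_s/z)=\ell_0+\ell_1z+\cdots$. The value of $L(\eta)$ at $x=0$ is $-\frac t2\ell_0-\frac{t^2}{12}\ell_1$. This has total degree at most one in the $s_j$, so its coefficient of $s_1\cdots s_d$ is zero.
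\end{proof}

\end{document}
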